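\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\op{\mathrel{\triangleleft}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist{nolistsep}

\begin{document}

\title[The size of braid group images]{Yang--Baxter solutions and \\ the size of their braid group images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite non-degenerate solution $X$ of the set-theoretic Yang--Baxter equation, for instance a finite quandle, makes the braid group act on~$X^n$. Pure braids act trivially exactly when the solution is involutive. In this paper we determine how large their image is for all other solutions: the logarithm of its order is $n^{b+1}e^n$ up to constant factors, where the integers $b$ and $e$ are read off from chains of normal subgroups in the inner group of the structure rack. To prove this, we construct braids that move one colouring in exponentially many ways while fixing a large family of other colourings. We also show that the images are all abelian if and only if the structure rack is abelian, which answers a question of Lebed and Mortier. In the last part of the paper, we obtain the same kind of formula for the monodromy groups of Hurwitz spaces. It holds for every finite group that is not nilpotent of class at most $2$, when the numbers of branch points of the different types are large and comparable.
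\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{solution} is a finite set $X$ with a bijection $\sigma(a,b)=(\alpha_a(b),\omega_b(a))$ of $X\times X$, such that all the maps $\alpha_a$ and $\omega_b$ are bijective, and the Yang--Baxter equation
\[\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\]
holds on $X^3$. Here $\sigma_i$ applies $\sigma$ to the entries $i$ and $i+1$. The $\sigma_i$ define an action of the braid group $B_n$ on~$X^n$. We denote by $\Pi_n$ the image of the pure braid group~$P_n$. It has index at most $n!$ in the image of~$B_n$.

A map $(a,b)\mapsto(b,a\op b)$ is a solution precisely when $(X,\op)$ is a \emph{rack}, that is, when the right translations $\rho(b)\colon a\mapsto a\op b$ are automorphisms of $(X,\op)$. They generate the \emph{inner group} of the rack. Racks with $a\op a=a$ are called \emph{quandles}. Unions of conjugacy classes in a group are the basic examples, and for them the action above is the Hurwitz action. Every solution has a \emph{structure rack}, defined by $a\op b=\omega_b\alpha_{\omega_a^{-1}(b)}(a)$, and the $B_n$-actions given by a solution and by its structure rack are isomorphic \cite{Sol,LYZ}; see also \cite[Section~2]{LV}.

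The structure rack is trivial if and only if $\sigma^2=\Id$, that is, if and only if all the $\Pi_n$ are trivial. Lebed and Mortier \cite{LM} studied the next case, that of \emph{abelian} quandles, where $(a\op b)\op c=(a\op c)\op b$. They asked what it means for a solution that its structure rack is abelian, or has abelian structure group \cite[Question~1.1]{LM}. Both conditions turn out to be visible on pure braids. The first one says that the groups $\Pi_n$ are abelian (Theorem~\ref{T:Ab}), and the second one is a transitivity property (Proposition~\ref{P:Trans}).

These elementary facts suggest using $\Pi_n$ to measure how far an arbitrary solution is from being involutive. For conjugacy classes, this leads to the classical problem of computing the monodromy of Hurwitz spaces \cite{EEHS}. It was solved for simple covers of degree~$3$ by Cohen \cite{Coh}, and of degree~$4$ by Allcock and Hall \cite{AH}. For groups close to simple ones and many branch points, Roberts and Venkatesh \cite{RV} obtained alternating or symmetric monodromy, using the classification of $2$-transitive groups. Etingof, Rowell and Witherspoon \cite[Section~5]{ERW} asked how the pure braid group images coming from the quantum double of a finite group are related to that group.

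Here we find the order of magnitude of $\log\#\Pi_n$ for \emph{all} solutions. If $\sigma^2\neq\Id$, then\footnote{We write $f\asymp g$ if $f/g$ lies between two positive constants for all large~$n$.}
\begin{equation}\label{E:Main}
\log\#\Pi_n\;\asymp\; n^{b+1}e^n
\end{equation}
for explicit integers $e\geq1$ and $b\geq0$ (Theorem~\ref{T:Main} and Corollary~\ref{C:Main}). One has $e=1$ exactly when the \emph{displacement group} $\Dis(X)=\langle\rho(a)^{-1}\rho(a') \mid a,a'\in X\rangle$ of the structure rack is nilpotent, and $b$ is then its nilpotency class. Thus non-trivial abelian quandles give~$n^2$, and nothing occurs between polynomial growth and~$n2^n$. A similar formula holds for each connected component of a Hurwitz space (Theorem~\ref{T:Hur}). The classification of finite simple groups is not used.

Formula~\eqref{E:Main} is a big monodromy statement. A pure braid acts on each of the $n$ entries by a word in the right translations. This gives $\#\Pi_n\leq(\#\Pol_n)^n$, where $\Pol_n$ is the group of word maps with constants on~$X^n$. We prove that, for some $\varepsilon>0$ and all large~$n$,
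\[(\#\Pol_n)^{\varepsilon n}\leq\#\Pi_n\leq(\#\Pol_n)^n .\]

Counting word maps on a finite group is an old subject. The gap between nilpotent and non-nilpotent groups goes back to Higman and P.~Neumann, see~\cite{Hig}, and the exponential rate was recently shown to be an integer \cite{FS}. Our upper bound starts from the lexicographic filtration used in \cite{AMM,FS}, and adds the description of $e$ and $b$ by normal subgroups. This description resembles the Giambruno--Zaicev formula for the exponent of a PI algebra \cite{GZ}.

The main work lies in the lower bound. A bunch of strands with trivial product can be moved around the other strands without disturbing them. This is familiar from the Conway--Parker theorem \cite[Appendix]{FV}, and from computing with anyons \cite{Moc}, where commutators serve as AND gates as in \cite{Bar}. It shows that one word can be prescribed freely. Prescribing $\varepsilon n$ words in this way requires $\varepsilon n$ bunches with trivial product at fixed places, which discards an exponential proportion of the colourings. We avoid this loss by constructing braids that act on a bunch only when it has the right colours (Proposition~\ref{P:Gates}). The construction is modelled on Habiro's tree claspers \cite{Hab}.

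Our method does not give the constant in~\eqref{E:Main}, so we leave open the following:
\begin{question}
Does $\log\#\Pi_n/(n^{b+1}e^n)$ always converge? If so, how does its limit depend on the structure rack?
\end{question}

\section{Braid actions and neutral cables}\label{S:Cables}

Let $(X,\op)$ be a finite rack with inner group~$G$. All actions are right actions. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, so that $\rho(x\cdot g)=\rho(x)^g$. Long commutators are left-normed, and $\ncl{\;}$ denotes normal closure.

We think of the elements of $X^n$ as \emph{colourings} of $n$ strands. A \emph{cable} is a set of consecutive strands. If its colours are $x_1,\ldots,x_k$, its \emph{product} is $\rho(x_1)\cdots\rho(x_k)$, and it is \emph{neutral} if this product is~$1$. To \emph{multiply} a cable by $g\in G$ is to replace each $x_i$ with $x_i\cdot g$. This conjugates the product, and hence preserves neutrality. When a cable with product $p$ slides over a strand from right to left, that strand is multiplied by~$p$. In the opposite direction, it is multiplied by~$p^{-1}$. In particular, a neutral cable slides over other strands without changing any colour.

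Let $I$ and $J$ be disjoint cables, with $I$ on the left, and with products $p$ and~$q$. Define the pure braid $A_{I,J}=A_{J,I}$ as follows: $I$ slides over the strands separating it from $J$, then $J$ crosses over $I$ and $I$ crosses over $J$, and finally $I$ slides back. Then
\begin{equation}\label{E:A}
A_{I,J}\text{ multiplies $I$ by $q$, $J$ by $p^q$, and the strands between them by $[p,q]$.}
\end{equation}
So if one of the two cables is neutral, it is multiplied by the product of the other one, and nothing else changes.

\begin{defn}
Let $Q,I_1,\ldots,I_l$ be disjoint cables, and let $w$ be an element of the free group on the symbols $I_1,\ldots,I_l$. The \emph{push} of $Q$ along $w$ is the pure braid $T^Q_w$ obtained from $w$ by the substitution $I_k\mapsto A_{Q,I_k}$. The \emph{value} of $w$ on a colouring is obtained by replacing each $I_k$ with its product.
\end{defn}

\begin{lem}\label{L:Push}
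Consider the action of $T^Q_w$ on a colouring.
\begin{enumerate}
\item If $Q$ is neutral, then $Q$ is multiplied by the value of $w$, and nothing else changes.
\item If $I_k$ is neutral and $w\in\ncl{I_k}$, then $I_k$ is multiplied by some element of~$G$, and nothing else changes.
\item If the hypothesis of (2) holds for two different $k$, then the colouring is fixed.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) is immediate from~\eqref{E:A}. For (2), consider the colourings in which $I_k$ is neutral. By~\eqref{E:A}, each $A_{Q,I_j}$ multiplies $I_k$ as a whole, and induces a permutation of the colourings of the remaining strands. For $j=k$ this permutation is trivial. Hence it is trivial for every $w\in\ncl{I_k}$. Point (3) follows from~(2).
\end{proof}

For Hurwitz spaces we will need to prescribe the class of each strand. So fix a partition $X=X_1\sqcup\ldots\sqcup X_r$ into non-empty $G$-invariant subsets, called \emph{sorts}. For $\nu=(\nu_1,\ldots,\nu_r)$ with sum $n$, put
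\[X^\nu=X_1^{\nu_1}\times\cdots\times X_r^{\nu_r},\]
and let $\Pi_\nu$ be the image of $P_n$ acting on~$X^\nu$. Since $P_n$ is normal in~$B_n$, reordering the $n$ factors of $X^\nu$ yields an isomorphic group. For $r=1$ we recover~$\Pi_n$.

Let $\Pol_\nu$ be the group of maps $X^\nu\to G$ generated, under pointwise multiplication, by the constants and the maps $\xi\mapsto\rho(\xi_i)$. By induction on its length, any braid permutes the entries of $\xi$ and multiplies them by fixed words in the $\rho(\xi_i)$. Therefore
\begin{equation}\label{E:Upper}
\#\Pi_\nu\leq(\#\Pol_\nu)^n.
\end{equation}

\section{Solutions with abelian structure rack}\label{S:Ab}

In this section we answer the question of Lebed and Mortier.

\begin{thm}\label{T:Ab}
For a solution $(X,\sigma)$, the following conditions are equivalent:
\begin{enumerate}
\item its structure rack is abelian;
\item the groups $\Pi_n$ are abelian for all $n$;
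\item $\sigma_1^2$ and $\sigma_2^2$ commute on $X^3$.
\end{enumerate}
\end{thm}

\begin{proof}
We may replace the solution with its structure rack.

(1) $\Rightarrow$ (2). The group $G$ is abelian, so $\rho$ is constant on orbits. Pure braids thus preserve each $\rho(\xi_i)$, and multiply the entries by words in these elements. Such transformations commute.

(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1). The first entries of $(a,b,c)\cdot\sigma_1^2\sigma_2^2$ and $(a,b,c)\cdot\sigma_2^2\sigma_1^2$ are $a\op b$ and $a\op(b\op c)$. Hence $\rho(b\op c)=\rho(b)$. Since $\rho(b\op c)=\rho(b)^{\rho(c)}$, the right translations commute.
\end{proof}

The \emph{structure group} of a rack has generators $g_a$, $a\in X$, and relations $g_ag_b=g_bg_{a\op b}$. It does not change when the rack is replaced with its largest quandle quotient \cite{LV}, so it is enough to consider quandles.

\begin{pro}\label{P:Trans}
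A finite quandle with orbits $O_1,\ldots,O_r$ has abelian structure group if and only if $P_r$ acts transitively on $O_1\times\cdots\times O_r$.
\end{pro}

\begin{proof}
The element $g_{x_1}\cdots g_{x_r}$ is invariant under braids. If the action is transitive, then varying one entry shows that $g_a$ depends on the orbit of $a$ only. The defining relations then say that the generators commute.

Conversely, assume the structure group abelian, and $r\geq2$ (otherwise $\#X=1$). We use \cite[Theorems 2.3 and 4.2]{LM}: the quandle is abelian; each $O_i$ is an abelian group on which $O_j$ acts as the translation by an element $t_{i,j}$; and the \emph{parameter group} $(\prod_iO_i)/\langle t_{i,j}t_{j,i}\mid i<j\rangle$ is trivial. By~\eqref{E:A}, the braid $A_{\{i\},\{j\}}$ acts on $\prod_iO_i$ as the translation by $t_{i,j}t_{j,i}$, whence transitivity.
\end{proof}

\section{Flags and the growth of braid group images}\label{S:Flags}

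From now on $G\neq1$, which for a solution means $\sigma^2\neq\Id$. ``Normal'' will always mean normal in~$G$. For $x,x'\in X$, put $M(x,x')=\ncl{\rho(x)^{-1}\rho(x')}$.

For a normal subgroup $K\neq 1$, let $K^-$ be the product of the normal subgroups properly contained in~$K$. Call $K$ \emph{irreducible} if $K^-\neq K$. Its \emph{top} $K/K^-$ is then a chief factor of~$G$, and every element of $K\setminus K^-$ has normal closure~$K$. Consequently, for a normal subgroup $M$,
\begin{equation}\label{E:Top}
[K,M]=K\quad\Longleftrightarrow\quad M\text{ acts non-trivially on }K/K^-.
\end{equation}

\begin{defn}\label{D:Flag}
A \emph{flag} is a chain $K_1\geq\cdots\geq K_N$ of irreducible normal subgroups, with $N\geq1$ and repetitions allowed. Given a flag, write $x\sim x'$ if $x$ and $x'$ have the same sort, and $\rho(x)$ and $\rho(x')$ act in the same way on each of the $N$ tops.
\begin{itemize}
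\item The \emph{widths} $e_1,\ldots,e_r$ of the flag are the numbers of $\sim$-classes in $X_1,\ldots,X_r$.
\item An index $u\geq2$ is \emph{special} if $K_u\leq[K_{u-1},M(x,x')]$ for some $x\sim x'$. The index $1$ is special if $K_1\leq M(x,x')$ for some $x\sim x'$.
\item The \emph{depth} $b$ of the flag is the number of special indices.
\end{itemize}
\end{defn}

By~\eqref{E:Top}, the chain drops strictly at each special index $u\geq2$, so $b\leq\log_2\#G$. We can thus define
\[\mu(\nu)=\max_{\text{flags}}\; n^{b}e_1^{\nu_1}\cdots e_r^{\nu_r}.\]

\begin{thm}\label{T:Main}
Let $X=X_1\sqcup\ldots\sqcup X_r$ be a finite rack with non-trivial inner group, and let $\delta>0$. Uniformly over all $\nu$ with $\min_j\nu_j\geq\delta n$, one has
\[\log\#\Pi_\nu\;\asymp\; n\log\#\Pol_\nu\;\asymp\; n\,\mu(\nu).\]
\end{thm}

In view of~\eqref{E:Upper}, we need an upper bound for $\#\Pol_\nu$ and a lower bound for $\#\Pi_\nu$. They are proved in Sections \ref{S:Upper} and~\ref{S:Lower}. Flags will be produced by the following lemma.

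\begin{lem}\label{L:Flag}
If normal subgroups $M_1,\ldots,M_N$ satisfy $[M_1,\ldots,M_N]\neq1$, then there is a flag with $K_1\leq M_1$ and $K_u\leq[K_{u-1},M_u]$ for $2\leq u\leq N$.
\end{lem}

\begin{proof}
Successively choose $K_u$ minimal among the normal subgroups $K\leq[K_{u-1},M_u]$ (or $K\leq M_1$ for $u=1$) with $[K,M_{u+1},\ldots,M_N]\neq1$. It is irreducible, because $[KK',M]=[K,M][K',M]$ for normal subgroups.
\end{proof}

\begin{cor}\label{C:Main}
Let $(X,\sigma)$ be a non-involutive solution. Consider its structure rack with one sort. Let $e$ be the largest width of a flag, and $b$ the largest depth of a flag of width~$e$. Then $\log\#\Pi_n\asymp n^{b+1}e^n$. Moreover, $e=1$ if and only if $\Dis(X)$ is nilpotent, and $b$ is then its nilpotency class.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{T:Main} for $r=1$. Every chief factor $K/L$ is $G$-isomorphic to a top: take a normal subgroup minimal among those contained in $K$ but not in~$L$. So $e=1$ means that the normal subgroup $D=\Dis(X)$ centralises all chief factors. Equivalently, $D$ lies in the Fitting subgroup, that is, $D$ is nilpotent. Let $c$ be its class. If $u$ is the $k$th special index of a flag, then $K_u$ lies in the $k$th term of the lower central series of~$D$. Hence $b\leq c$. Conversely, $D$ is the product of the $M(x,x')$, so for $c\geq1$ some commutator of $c$ such subgroups is non-trivial. Lemma~\ref{L:Flag} then gives a flag of depth~$c$.
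\end{proof}

\section{The upper bound: counting word maps}\label{S:Upper}

We start with a standard property of cube groups, in the spirit of \cite{HK}. For $g\in G$ and $S\subseteq E=\{1,\ldots,N\}$, let $g^{[S]}$ be the map sending a subset $T\subseteq E$ to $g$ if $T\supseteq S$, and to $1$ otherwise.

\begin{lem}\label{L:Cube}
Let $M_1,\ldots,M_N$ be normal subgroups, $N\geq1$. Let $f$ be a product of maps $g^{[\varnothing]}$ with $g\in G$, and $g^{[\{i\}]}$ with $g\in M_i$. If $f(E)\neq1$ and $f(T)=1$ for all $T\neq E$, then $[M_{\pi(1)},\ldots,M_{\pi(N)}]\neq1$ for some permutation~$\pi$.
\end{lem}

\begin{proof}
Put $G_\varnothing=G$. For $S\neq\varnothing$, let $G_S$ be the product of the $[M_{i_1},\ldots,M_{i_k}]$ over all orderings $i_1,\ldots,i_k$ of~$S$. Then $G_T\leq G_S$ for $S\subseteq T$. We also have $[G_S,G_T]\leq G_{S\cup T}$. Indeed, one may assume $S$ and $T$ disjoint and non-empty. The case $\#T=1$ is clear, and the three subgroup lemma gives the induction step:
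\[[G_S,[G_{T\setminus\{i\}},M_i]]\leq[G_S,G_{T\setminus\{i\}},M_i]\,[G_S,M_i,G_{T\setminus\{i\}}].\]

The groups $H_S=\{g^{[S]}\mid g\in G_S\}$ thus satisfy $[H_S,H_T]\leq H_{S\cup T}$. List them by non-decreasing size of~$S$. By downward induction, the product of any final part of the list is a subgroup normalised by all the~$H_T$. Hence $f=\prod_Sg_S^{[S]}$ in this order, with $g_S\in G_S$. If $S$ is the first set with $g_S\neq1$, then $f(S)=g_S$. So $S=E$, and $G_E\neq1$.
\end{proof}

\begin{pro}\label{P:Upper}
In the setting of Theorem~\ref{T:Main}, $\log\#\Pol_\nu=O(\mu(\nu))$.
\end{pro}

\begin{proof}
A \emph{type} $t$ is a sort together with a total order on it. Give each position a type of its own sort, in such a way that every type $t$ is used $n_t\geq\delta'n$ times, for a constant $\delta'>0$. Order $X^\nu$ lexicographically. Call $\xi\in X^\nu$ \emph{leading} if some $f\in\Pol_\nu$ is non-trivial at $\xi$ and trivial at all smaller words. Restricting $\Pol_\nu$ to longer and longer initial segments of~$X^\nu$, one gets
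\[\log\#\Pol_\nu\leq\#\{\text{leading words}\}\cdot\log\#G.\]

Let $\xi$ be leading. Select a non-empty set of positions, and a letter $x_i<\xi_i$ at each of them. Replacing one or more of these $\xi_i$ with $x_i$ makes the word smaller. Lemma~\ref{L:Cube} therefore applies to the restriction of $f$ to the cube of such replacements, and to the subgroups $M(x_i,\xi_i)$. After ordering the selected positions suitably, Lemma~\ref{L:Flag} yields a flag, which we call a flag \emph{of the selection}.

Put $\lambda=\lfloor\log_2\#G\rfloor$. Let $Y_t$ be the set of letters occurring in $\xi$ at least $(\lambda+1)\#X$ times in positions of type~$t$. It is non-empty for large~$n$. A position of type $t$ is \emph{exceptional} if its letter is not in~$Y_t$. The number $k$ of exceptional positions is bounded independently of~$\nu$, and so is the number of possible families $(Y_t)$. It thus suffices to count the leading words with given $(Y_t)$ and~$k$. Their number is
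\begin{equation}\label{E:Count}
O\Bigl(n^k\prod_t(\#Y_t)^{n_t}\Bigr).
\end{equation}

Make a selection at non-exceptional positions so that, for each type~$t$, each pair $x<y$ with $y\in Y_t$ occurs $\lambda+1$ times as $(x_i,\xi_i)$. In a flag of this selection, all but at most $\lambda$ indices $u$ satisfy $u\geq2$ and $K_u=K_{u-1}$. So each of our pairs occurs at such an index, and \eqref{E:Top} gives $x\not\sim y$. In other words,
\begin{equation}\label{E:Min}
Y_t\subseteq\{\text{the least elements, for the order $t$, of the $\sim$-classes}\}\quad\text{for all }t.
\end{equation}
If there are no pairs to select, then every flag satisfies~\eqref{E:Min}.

Suppose that some flag satisfies \eqref{E:Min} with at least one strict inclusion. Then \eqref{E:Count} is $O\bigl(n^k(1-1/\#X)^{\delta'n}\prod_je_j^{\nu_j}\bigr)$, hence $O(\mu(\nu))$.

Otherwise, every flag satisfying \eqref{E:Min} does so with equalities. All these flags then define the same relation~$\sim$: if the order $t$ starts with $x<x'$, then $x\sim x'$ if and only if $x'\notin Y_t$. At an exceptional position~$i$, the letter $\xi_i$ is not the least one in its class, so there is an $x_i<\xi_i$ with $x_i\sim\xi_i$. Add these $k$ positions to the selection. A flag of the new selection still satisfies~\eqref{E:Min}, so it defines the same relation, and the $k$ new indices are special. Its depth is thus at least~$k$, and \eqref{E:Count} is again $O(\mu(\nu))$.
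\end{proof}

\section{The lower bound: braids moving one colouring}\label{S:Lower}

Fix a flag $K_1\geq\cdots\geq K_N$ with widths $e_j$ and depth~$b$. Our aim is to bound $\log\#\Pi_\nu$ from below by a positive multiple of $n^{b+1}\prod_je_j^{\nu_j}$. A bounded change of $\nu$ alters this quantity by a bounded factor. We may therefore add a bounded number of \emph{auxiliary} strands, of any sorts, to the $n$ \emph{data} strands. Put $\ell=\#G$, so that $\ell$ consecutive strands of one colour form a neutral cable.

Choose a minimal normal subgroup $Z\leq K_N$, and an element $z\in Z\setminus\{1\}$. If $Z$ is non-abelian, take $z$ of the form
\begin{equation}\label{E:z}
z=[s,s'],\qquad s=[g,\rho(y)],\quad s'=[g',\rho(y')],\qquad g,g'\in Z,\quad y,y'\in X.
\end{equation}
This is possible: some $s$ of this form is non-trivial, its conjugates have the same form, and they generate~$Z$. Finally, choose $x_0\in X$ with $x_0\cdot z\neq x_0$.

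\subsection*{Base words and tests}

For each special index $u$, choose a pair $a_u\sim a'_u$ as in Definition~\ref{D:Flag}. Note that $a_u\neq a'_u$. Choose disjoint intervals of positions $J_0$ and $J_u$, of length $\asymp n$, and of the sorts of $x_0$ and $a_u$ respectively. For each position~$i$, choose a set $D_i$ of representatives of the $\sim$-classes of its sort, with $x_0\in D_i$ for $i\in J_0$, and $a_u\in D_i$ for $i\in J_u$.

Consider the words $\xi$ that have the letter $a'_u$ at one position $i_u$ of each $J_u$, and satisfy $\xi_i\in D_i$ at all other positions. Cut $J_0$ into \emph{blocks} of length $\ell$, ignoring the remainder. Call a block \emph{good} for $\xi$ if all its letters are~$x_0$. For a random such word, the blocks are good independently, each with probability at least $(\#X)^{-\ell}$. So, for a small constant $\varepsilon>0$ and large $n$, at least half of our words have at least $\varepsilon n$ good blocks. Let $\BB$ be the set of these words. Then
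\begin{equation}\label{E:B}
\#\BB\asymp n^b\prod\nolimits_je_j^{\nu_j}.
\end{equation}

A \emph{test} is a pair $(i,x)$, and a word $\zeta$ \emph{fails} it if $\zeta_i=x$. To $\xi\in\BB$ we attach the following tests:
\begin{itemize}
\item a \emph{special test} $(i_u,a_u)$, of \emph{stage} $u$, for each special index $u$;
\item a \emph{control test} $(i,x)$ for each position $i$ and each $x\not\sim\xi_i$ of the sort of~$i$; its stage is the least $u$ such that $\rho(x)$ and $\rho(\xi_i)$ act differently on the top of~$K_u$.
\end{itemize}
List the tests by non-decreasing stage, each special test coming first in its stage.

\emph{Every $\xi'\in\BB\setminus\{\xi\}$ fails a test of~$\xi$.} Indeed, if it fails no control test, then $\xi'_i\sim\xi_i$ for all~$i$. In that case $\xi'$ must have some $a'_u$ at a position of $J_u$ other than $i_u$, and then $\xi'_{i_u}=a_u$.

Say that $\eta\in X^\nu$ is \emph{close} to $\xi$ if $\eta_i\sim\xi_i$ for all~$i$, and $\eta_{i_u}=a'_u$ for all special~$u$. Given such an $\eta$ and a test $\theta=(i,x)$ of~$\xi$, put $M(\theta)=M(x,\eta_i)$.

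\begin{lem}\label{L:Words}
Let $\theta_1,\ldots,\theta_l$ be tests of $\xi$ of stage at most $v$, taken in the order of the list, where control tests may be repeated. Let $F$ be a free group with a surjection onto~$G$. For each $k$, let $t_k\in F$ be a word whose image has normal closure $M(\theta_k)$.
\begin{enumerate}
\item Every element of $K_v$ is the image of a word $w\in\bigcap_k\ncl{t_k}$.
\item Let $u\leq v$, and suppose that each $\theta_k$ either has stage greater than $u$, or is a control test of stage~$u$. If the image of $t_0\in F$ has normal closure $K_u$, then one can also require $w\in\ncl{t_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $l=0$ is clear. A control test $\theta$ of stage $u'$ satisfies $[K_{u'},M(\theta)]=K_{u'}$, by~\eqref{E:Top}. A special one satisfies $K_{u'}\leq[K_{u'-1},M(\theta)]$, or $K_1\leq M(\theta)$ if $u'=1$. In all cases $K_{u'}\leq M(\theta)$. By induction on $l$, it follows that $K_v$ is contained in $[M(\theta_1),\ldots,M(\theta_l)]$, and in case (2) in $[K_u,M(\theta_1),\ldots,M(\theta_l)]$. These groups are the images of $[\ncl{t_1},\ldots,\ncl{t_l}]$ and $[\ncl{t_0},\ldots,\ncl{t_l}]$, and a commutator of normal subgroups lies in each of them.
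\end{proof}

Our auxiliary strands will include the \emph{constants}: one strand of each colour $x\in X$. Unless stated otherwise, the test $(i,x)$ is represented by the word $(\text{strand }i)(\text{constant }x)^{-1}$. Its value is $1$ when the test is failed. Applying Lemma~\ref{L:Words}(1) to all the tests, we obtain:

\begin{cor}\label{C:Delta}
Let $\eta$ be close to $\xi\in\BB$, and let $g\in K_N$. Some word in the constants and the data strands has value $g$ on~$\eta$, and value $1$ on all $\xi'\in\BB\setminus\{\xi\}$.
\end{cor}

\subsection*{Relays}

A \emph{relay} of colour $y$ consists of $\ell+1$ consecutive auxiliary strands coloured by~$y$. Its first $\ell$ strands form a cable~$L$, and its last $\ell$ strands a cable~$R$. These cables overlap, and both are neutral. If $L$ is multiplied by $g$, then it stays neutral, while the product of $R$ becomes
\begin{equation}\label{E:Relay}
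(\rho(y)^g)^{\ell-1}\rho(y)=[g,\rho(y)].
\end{equation}

\begin{pro}\label{P:Gates}
There is a family of coloured auxiliary strands, independent of~$\nu$, with the following property. Append it to all the words of~$\BB$. If $\xi\in\BB$ has $d$ good blocks, then the pure braids fixing every $\xi'\in\BB\setminus\{\xi\}$ send $\xi$ to at least $2^d$ different colourings.
\end{pro}

\begin{proof}
Since $x_0\cdot z\neq x_0$, it suffices to show that such braids can multiply any chosen set of good blocks of $\xi$ by~$z$, leaving the other data strands unchanged.

\smallskip
\emph{Case 1: $Z$ is non-abelian.} Use the notation of~\eqref{E:z}. Take the constants, and two relays $(L,R)$ and $(L',R')$ of colours $y$ and~$y'$. Push $L$ and $L'$ along the words given by Corollary~\ref{C:Delta} for $\eta=\xi$ and the elements $g$ and~$g'$. This fixes all the $\xi'$, and at $\xi$ it gives $R$ and $R'$ the products $s$ and~$s'$. Next, for each chosen block~$B$, apply the commutator $[A_{R,B},A_{R',B}]$. At~$\xi$ the block $B$ is neutral, so it is multiplied by $[s,s']=z$, and nothing else changes. At~$\xi'$ the cables $R$ and $R'$ are neutral, so $A_{R,B}$ and $A_{R',B}$ just multiply them by the product of~$B$. These two operations commute, and $\xi'$ is fixed.

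\smallskip
\emph{Case 2: $Z$ is abelian.} Then $Z$ centralises all chief factors, so $x_0\cdot z\sim x_0$. Multiplying good blocks by $z$ thus produces words close to~$\xi$. We can therefore treat one block at a time, using the following claim.

\smallskip
\emph{Claim. Let $\eta$ be close to $\xi$, and let $B$ be a good block of $\xi$ on which $\eta$ and $\xi$ agree. Some pure braid fixes all $\xi'\in\BB\setminus\{\xi\}$, and at $\eta$ multiplies $B$ by $z$, changing no other data or auxiliary strand.}

\smallskip
Call a test of $\xi$ \emph{inner} if its position lies in~$B$. Inner tests are control tests. If there are none, then $D_i=\{x_0\}$ for $i\in B$, so $B$ is neutral in all the words of~$\BB$. It is then enough to push $B$ along a word of value $z$ given by Lemma~\ref{L:Words}(1), in the constants and the data strands outside~$B$.

Otherwise, write each inner test \emph{twice in a row} in the list. Let $\tau_1=\tau_2,\,\ldots,\,\tau_{m-1}=\tau_m$ be the inner tests in this order, and $u_1\leq\cdots\leq u_m$ their stages. These numbers do not depend on $\nu$, $\xi$ or~$B$. Put $u_{m+1}=u_m$. Cut the list just before each $\tau_k$ and just after $\tau_m$. This gives segments $S_0,\ldots,S_{m+1}$. For $1\leq k\leq m$ the only inner test of $S_k$ is~$\tau_k$, and $S_0$ and $S_{m+1}$ contain none.

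The auxiliary strands are:
\begin{itemize}
\item the constants;
\item for each $x\in X$, a \emph{spare cable} of $\ell$ strands coloured by $x$;
\item for $1\leq k\leq m+1$, a relay $(L_k,R_k)$ of a colour $y_k$ such that $\rho(y_k)$ acts non-trivially on the top of $K_{u_k}$.
\end{itemize}
Such a $y_k$ exists, since $u_k$ is the stage of a control test. Choose $g_k\in K_{u_k}$ such that $[g_k,\rho(y_k)]$ lies outside $K_{u_k}^-$, and hence has normal closure $K_{u_k}$. Put $g_{m+2}=z$. Also put $Q_k=L_{k+1}$ for $0\leq k\leq m$, and $Q_{m+1}=B$.

For $1\leq k\leq m$ and $\tau_k=(i,x)$, let $\kappa_k$ be the braid sliding the spare cable of colour $x$ over other strands, to the place just right of the strand~$i$. It changes no colours. After this move, the strand $i$ and the next $\ell-1$ strands form a cable~$I_k$. If the data word is $\zeta$, then $I_k$ has product $\rho(\zeta_i)\rho(x)^{-1}$, so it is neutral when $\tau_k$ is failed. We represent the test $\tau_k$ by the symbol~$I_k$. Put $\kappa_0=\kappa_{m+1}=1$.

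For $0\leq k\leq m+1$, consider the free group on the constants, the data strands outside $B$, the cable $R_k$ (if $k\geq1$), and the cable $I_k$ (if $1\leq k\leq m$). These cables are disjoint from each other and from~$Q_k$. By Lemma~\ref{L:Words}, it contains a word $w_k$ such that
\begin{itemize}
\item $w_k$ lies in the normal closure of each test of $S_k$, and in $\ncl{R_k}$ if $k\geq1$;
\item $w_k$ has value $g_{k+1}$ when the data word is $\eta$ and $R_k$ has product $[g_k,\rho(y_k)]$.
\end{itemize}
Define the pure braids
\[W_k=\kappa_k\,T^{Q_k}_{w_k}\,\kappa_k^{-1},\qquad \beta_0=W_0,\qquad \beta_k=W_k^{-1}\beta_{k-1}W_k\,\beta_{k-1}^{-1}.\]
Define also $f_k\in\Pol_\nu$ recursively: $f_k(\zeta)$ is the value of $w_k$ when the data word is $\zeta$ and $R_k$ has product $[f_{k-1}(\zeta),\rho(y_k)]$. Then $f_k(\eta)=g_{k+1}$, and $f_k(\zeta)=1$ whenever $\zeta$ fails a test from one of $S_0,\ldots,S_k$.

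Call a colouring \emph{$k$-clean} if the constants, the spare cables and the relays $1,\ldots,k$ have their initial colours. The data word $\zeta$ and the other relays are arbitrary. We prove by induction on $k$ that, on a $k$-clean colouring:
\begin{enumerate}[label=(\alph*)]
\item if $k\leq m$ and $Q_k$ is neutral, then $\beta_k$ multiplies $Q_k$ by $f_k(\zeta)$, and changes nothing else;
\item if $\zeta$ fails $\tau_l$ for some even $l\leq k$, then $\beta_k$ fixes the colouring, \emph{whether or not $Q_k$ is neutral}.
\end{enumerate}
For $k=0$, (a) is Lemma~\ref{L:Push}(1), and (b) is empty. Let $k\geq1$.

For (a), follow the four factors of $\beta_k$. The first one does nothing, by Lemma~\ref{L:Push}(1), since $R_k$ is neutral and $w_k\in\ncl{R_k}$. The second one multiplies $L_k$ by $f_{k-1}(\zeta)$. By~\eqref{E:Relay} and Lemma~\ref{L:Push}(1), the third one multiplies $Q_k$ by $f_k(\zeta)$. The colouring is now $(k-1)$-clean, with $L_k$ neutral and with the same data word. So the fourth factor multiplies $L_k$ by $f_{k-1}(\zeta)^{-1}$, which restores it.

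For (b), suppose first that $l=k$. Both $R_k$ and $I_k$ are neutral, so $W_k$ fixes the colouring, by Lemma~\ref{L:Push}(3). Since $\zeta$ also fails $\tau_{k-1}=\tau_k$, we have $f_{k-1}(\zeta)=1$, and $\beta_{k-1}$ fixes the colouring by~(a). Suppose now that $l<k$. By Lemma~\ref{L:Push}(2), $W_k^{-1}$ changes only $R_k$. The result is $(k-1)$-clean, so by induction $\beta_{k-1}$ fixes it. Then $W_k$ restores the original colouring, which is fixed by $\beta_{k-1}^{-1}$ as well. This proves (a) and~(b).

Now consider $\beta_{m+1}$, with all auxiliary strands in their initial colours. If $B$ is neutral, the proof of (a) applies until its last step, where the data word has changed. It shows that $B$ is multiplied by $f_{m+1}(\zeta)$, giving a new data word $\zeta^*$; that $L_{m+1}$ is multiplied by $f_m(\zeta)f_m(\zeta^*)^{-1}$; and that nothing else changes.

Let $\xi'\in\BB\setminus\{\xi\}$. If $\xi'$ differs from $\xi$ on $B$, then it fails an inner test, and is fixed by~(b). If not, then $B$ is neutral and $f_{m+1}(\xi')=1$, so $\xi'$ is fixed again. At~$\eta$, the block $B$ is multiplied by~$z$, and $L_{m+1}$ by $h=f_m(\eta)f_m(\eta^*)^{-1}$. We have $h\in Z$, because $\rho(\eta_i)\equiv\rho(\eta^*_i)$ modulo $Z$ for all~$i$. Since $\eta^*$ is close to~$\xi$, Corollary~\ref{C:Delta} provides a word with value $h^{-1}$ on $\eta^*$ and value $1$ on all the~$\xi'$. A final push of $L_{m+1}$ along this word restores the relay, and proves the Claim.
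\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Enumerate $\BB$, and consider the chain of pointwise stabilisers of its initial segments. By Proposition~\ref{P:Gates}, each step has index at least $2^{\varepsilon n}$. The image of the pure braid group thus has order at least $2^{\varepsilon n\#\BB}$. There are finitely many possibilities for the widths and the depth of a flag, so \eqref{E:B} gives $n\mu(\nu)=O(\log\#\Pi_\nu)$. Inequality~\eqref{E:Upper} and Proposition~\ref{P:Upper} give the remaining estimates.
\end{proof}

\section{Monodromy of Hurwitz spaces}\label{S:Hur}

Let $H$ be a finite group, generated by distinct conjugacy classes $X_1,\ldots,X_r$. Their union $X$ is a quandle with inner group $G=H/Z(H)$. Consider the tuples in $X^\nu$ that generate $H$ and have product $1$, up to simultaneous conjugation. They form a fibre of the Hurwitz space of $H$-covers of the sphere with $\nu_j$ branch points of type~$X_j$, seen as a cover of the configuration space; see \cite[Sections 2 and 3]{RV}. The group $B_\nu$ of braids preserving the sorts of the strands acts on this fibre. Its orbits correspond to the connected components, and its image $\Mon(O)$ on an orbit $O$ is the monodromy group of the component.

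\begin{thm}\label{T:Hur}
Assume that $H/Z(H)$ is non-abelian, and let $\delta>0$. Uniformly over all $\nu$ with $\min_j\nu_j\geq\delta n$, and over all components~$O$, one has
\[\log\#\Mon(O)\;\asymp\;\max_{\text{flags}}\;n^{b+1}e_1^{\nu_1}\cdots e_r^{\nu_r}.\]
\end{thm}

\begin{proof}
Since $G$ is non-abelian, $M(x,x')\neq1$ for some $x$ and $x'$ of the same sort. A minimal normal subgroup inside $M(x,x')$ is a flag with either a width greater than~$1$, or depth~$1$. So $\mu(\nu)\geq n$ for large~$n$. The upper bound now follows from $\#\Mon(O)\leq n!\,\#\Pi_\nu$ and Theorem~\ref{T:Main}.

For the lower bound we use an argument of Conway and Parker \cite[Appendix]{FV}. Put $k=(\#H)^2$. Suppose that a generating tuple has more than $k$ entries in~$X_j$, and let $x\in X_j$. Some $y\in X_j$ occurs more than $\#H$ times. Slide $\#H$ of its copies to the front. They form a neutral cable. The remaining entries include $y$, so they still generate~$H$. By Lemma~\ref{L:Push}(1), a push changes the colour of the cable from $y$ to~$x$. Our tuple is thus braid equivalent to a tuple $(x,t)$ in which $t$ generates~$H$.

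Put $\nu'=\nu-(k,\ldots,k)$, and start from a tuple representing an element of~$O$. Iterating the above, we find in its $B_n$-orbit, for every $\xi\in X^{\nu'}$, a tuple $(\xi,t_\xi)$ with $t_\xi\in X^{(k,\ldots,k)}$ generating~$H$. Fix a braid $\gamma$ taking $X^{\nu'}\times X^{(k,\ldots,k)}$ to~$X^\nu$. The classes of the tuples $(\xi,t_\xi)\cdot\gamma$ then lie in~$O$. Let $\beta$ be a pure braid on the first $n-rk$ strands such that $\gamma^{-1}\beta\gamma$ acts trivially on~$O$. Then $(\xi\cdot\beta,t_\xi)$ is conjugate to $(\xi,t_\xi)$. The conjugating element centralises $t_\xi$, so it is central, and $\xi\cdot\beta=\xi$. Hence $\#\Mon(O)\geq\#\Pi_{\nu'}$, and Theorem~\ref{T:Main} applies again.
\end{proof}

\section{Flags vs growth: examples}\label{S:Ex}

We finish by computing $e$ and $b$ in some cases, always with one sort.

For a non-trivial abelian quandle, $\Dis(X)$ is abelian. It is non-trivial, since otherwise $a\op a'=a\op a=a$ for all $a,a'$. By Corollary~\ref{C:Main}, all the non-trivial quandles classified in \cite{LM} have $\log\#\Pi_n\asymp n^2$.

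Next we turn to simple covers.

\begin{pro}
For the quandle of transpositions in $S_d$, the order of magnitude of $\log\#\Pi_n$ is
\[n^2\ \text{ for }d=3,\qquad n^2\,3^n\ \text{ for }d=4,\qquad n\tbinom{d}{2}^n\ \text{ for }d\geq5.\]
\end{pro}

By Theorem~\ref{T:Hur}, the same holds for the monodromy groups, in agreement with \cite{Coh,AH,RV}.

\begin{proof}
For $d=3$, one has $\Dis(X)\cong\ZZ_3$. For $d=4$, a flag has width greater than $1$ only if it contains the Klein group $V$. In that case $x\sim x'$ means that $x$ and $x'$ are equal or disjoint, so $e=3$. For disjoint transpositions $M(x,x')=V$. Since $V$ is abelian, $b=1$. For $d\geq5$, the group $S_d$ acts faithfully on~$A_d$, so $\sim$ is the equality relation for the widest flags, and $b=0$.
\end{proof}

In these examples a single chief factor determines~$e$. In general longer flags are needed.

\begin{pro}
Let $p$ be an odd prime, and let $X$ be the conjugation quandle of the group $H$ of upper triangular matrices in $\mathrm{PGL}_3(\mathbb{F}_p)$. Then
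\[\log\#\Pi_n\asymp n^3(p-1)^{2n},\]
although $H$ induces at most $p-1$ automorphisms on each of its chief factors.
\end{pro}

\begin{proof}
The centre of $H$ is trivial, so $G=H$. Let $U$ be the unitriangular subgroup. It centralises all chief factors, so $e\leq\#(H/U)=(p-1)^2$. The non-central chief factors have order $p$, and $H/U$ acts on them by the simple roots $\chi_1$ and $\chi_2$, and by their product. Let $U_1$ and $U_2$ be the subgroups of $U$ supported on the first row and on the last column. Then $U_1\geq Z(U)$ is a flag with tops $\chi_1$ and $\chi_1\chi_2$, hence of width $(p-1)^2$. Both $U_1$ and $U_2$ are of the form $M(1,x)$ with $x\sim1$, and $[U_1,U_2]=Z(U)$. So both indices are special. In any flag of this width, $x\sim x'$ implies $M(x,x')\leq U$. Its depth is thus at most the nilpotency class of~$U$, which is~$2$.
\end{proof}

Finally, for a non-trivial finite group $H$, consider the rack $H\times H$ with
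\[(x,g)\op(y,h)=(x,\,g\,y^h).\]
Up to mirror symmetry, it describes the braiding on the standard basis of the regular representation of the untwisted quantum double $D(H)$ \cite[Section~4]{ERW}. Its inner group is $H$, and $\rho$ is surjective. So $\Pol_n$ is the group of all word maps with constants $H^n\to H$. By Theorem~\ref{T:Main}, the image of $P_n$ acting on $D(H)^{\otimes n}$ has order between $(\#\Pol_n)^{\varepsilon n}$ and $(\#\Pol_n)^n$, for some $\varepsilon>0$ and all large~$n$. For untwisted doubles, this is a quantitative answer to the question of Etingof, Rowell and Witherspoon recalled in the introduction.

\end{document}
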